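\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Ad{\operatorname{Ad}}
\def\Spec{\operatorname{Spec}}
\def\AA{\mathcal{A}}
\def\DD{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\ZZ{\mathcal{Z}}
\def\R{\mathbb{R}}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\z{\mathfrak{z}}
\def\ol{\overline}
\def\wh{\widehat}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
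\numberwithin{equation}{section}

\begin{document}
\title{Supersymmetric pairs are Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every supersymmetric space $G/K$ of a basic classical supergroup, defined by an involution preserving the invariant form, the algebra of all $G$-equivariant operators on $\Bbbk[G/K]$ is commutative. No Iwasawa decomposition is assumed. It follows that $\Bbbk[G/K]$ is, in a unique way, a direct sum of indecomposable modules, with no homomorphisms between distinct summands. For interlaced pairs we show that ghost distributions detect exactly which summands are injective. The main tool is a criterion, proved with $\DD$-modules, which reduces the vanishing of coinvariants of a quasireductive supergroup to invariant theory on slices.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $G$ be a connected quasireductive supergroup whose Lie superalgebra $\g$ is $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, or an exceptional basic classical Lie superalgebra. Let $\theta$ be an involution of $G$ preserving a nondegenerate, even, invariant supersymmetric form $(-,-)$ on $\g$, with eigenspace decomposition $\g=\k\oplus\p$. Let $K$ be a subgroup between $(G^\theta)^\circ$ and $G^\theta$.

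Harmonic analysis on an ordinary symmetric space starts from the theorem of Cartan and Gelfand: the functions form a multiplicity-free module, or equivalently, all equivariant operators commute. In the super setting $\Bbbk[G/K]$ is rarely semisimple. Describing it amounts to describing $\Hom_K(V,\Bbbk)$ for all indecomposable $G$-modules $V$, the branching problem posed as Question A in \cite{ShCH}. Our main result is that the theorem of Cartan and Gelfand nevertheless holds in its second form. Let $\tau$ be the anti-involution $\tau(g)=\theta(g)^{-1}$ of $G$.

\begin{thm}\label{thm main}
For every pair $(G,K)$ as above:
\begin{enumerate}
\item[(i)] each $K\times K$-invariant linear functional on $\Bbbk[G]$ is fixed by $\tau$;
\item[(ii)] the algebra $\End_G(\Bbbk[G/K])$ is purely even and commutative.
\end{enumerate}
\end{thm}

There is no support or finiteness condition on the functionals in (i), and the operators in (ii) need not be differential operators. The theorem gives the following form of multiplicity-freeness, valid at all weights, typical or not.

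\begin{cor}\label{cor decomposition}
The module $\Bbbk[G/K]$ has a unique decomposition $\bigoplus_i M_i$ into indecomposable submodules. Each $\End_G(M_i)$ is a commutative local algebra, and $\Hom_G(M_i,M_j)=0$ for $i\neq j$.
\end{cor}

We call the $M_i$ the \emph{summands} of $\Bbbk[G/K]$. We also prove that the socle of $\Bbbk[G/K]$ is multiplicity-free for all pairs, including those without an Iwasawa decomposition (Proposition \ref{prop simple}). Corollary \ref{cor real} is the analogue of (i) for distributions on the Riemannian forms of $G/K$.

\subsection{Ghost distributions and injective summands}
Write $\ZZ_{G/K}$ for the algebra of invariant differential operators, and $\AA_{G/K}$ for the space of ghost distributions introduced by Sherman \cite{ShI,ShII}. If $(\g,\k)$ has an Iwasawa decomposition, the highest weight functions $f_\lambda\in\Bbbk[G/K]$ are indexed by a set of weights $\Lambda^+$. Each $f_\lambda$ lies in a single summand, which we denote by $M(\lambda)$. The weight $\lambda$ is \emph{$(\g,\k)$-typical} if $\gamma(f_\lambda)\neq0$ for some $\gamma\in\AA_{G/K}$. The next result is an analogue of Kac's theorem that a simple module is projective if and only if it is typical.

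\begin{thm}\label{thm injective}
\begin{enumerate}
\item[(i)] For any pair, an injective summand $M$ of $\Bbbk[G/K]$ is an entire generalized eigenspace of $\ZZ_{G/K}$, and $\ZZ_{G/K}\to\End_G(M)$ is surjective.
\item[(ii)] If $(\g,\k)$ is interlaced, then $M(\lambda)$ is injective if and only if $\lambda$ is $(\g,\k)$-typical. In that case every endomorphism of $M(\lambda)$ comes from a ghost distribution.
\end{enumerate}
\end{thm}

The number $\gamma(f_\lambda)$ is a value of the Harish-Chandra polynomial of $\gamma$. For connected $K$ these polynomials have been determined by Reif, Sahi, Serganova and Sherman \cite{RSSS}, so (ii) is a criterion in terms of the restricted root system alone.

\subsection{Earlier work}
Certain subalgebras of $\End_G(\Bbbk[G/K])$ were known to be commutative. In the presence of an Iwasawa decomposition, $\ZZ_{G/K}$ was computed in \cite{Al,RSSS}. For interlaced pairs, \cite{ShII} enlarges it to the ghost algebra $\ZZ_{G/K}\oplus\AA_{G/K}$. The functions on superspheres were studied in \cite{Co}. For $(\mathfrak{gl}(m|2n),\mathfrak{osp}(m|2n))$, Sergeev and Veselov \cite{SV} matched the projective covers of spherically typical modules with the finite-dimensional generalized eigenspaces of the Calogero--Moser integrals. This is the closest precedent for Theorem \ref{thm injective}.

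It is also known that an Iwasawa decomposition forces each highest weight to occur at most once in $\Bbbk[G/K]$; see \cite{AS,ShSph}. This does not control nilpotent operators, as the first of the following two examples shows.

\begin{remark}
\emph{Sphericity does not imply commutativity.} Let $G=SOSp(2n|2n)$ with $n\geq2$, let $V$ be the standard module, and let $X\sub V$ be the spherical cone $q=0$, where $q$ is the invariant quadratic form. Since $V$ has superdimension zero, the Laplacian kills $q$. It therefore gives a nonzero $G$-map $\Bbbk[X]_2\to\Bbbk[X]_0$. Extended by zero, this map does not commute with the projection onto $\Bbbk[X]_0$.
\end{remark}

\begin{remark}
\emph{The form must be preserved.} The subgroup $Q(n)\sub GL(n|n)$ is the fixed group of an involution which negates the form. There is an odd element of $\mathfrak{gl}(n|n)$ outside $\mathfrak{q}(n)$ which supercommutes with $\mathfrak{q}(n)$. Its right action is a nonzero equivariant operator on $\Bbbk[GL(n|n)/Q(n)]$, and it anticommutes with right translation by $\operatorname{diag}(1_n,-1_n)$.
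\end{remark}

\subsection{Method of proof}
The passage from (i) to (ii) in Theorem \ref{thm main} is a version of Gelfand's trick \cite{GK}, and the difficulty lies in (i). Bi-invariant \emph{functions} are easily seen to be $\tau$-invariant, because they are determined by their radial parts; compare \cite{AHZ,RSS,MS}. Classically this is enough, since invariants and coinvariants agree. Here they do not. Nor can one localize the coinvariants over the quotient $K_0\backslash\!\backslash G_0/\!/K_0$, since odd vector fields are not linear over its coordinate ring.

We replace the coinvariants by a $\DD$-module on this quotient, which does localize. If it is nonzero, then Kashiwara's theorem, applied at a suitable point of its support, produces a semi-invariant polynomial on a subspace of the \emph{dual} of a slice. This is Theorem \ref{thm criterion}, which concerns general supergroup actions. In our case the slices are self-dual, so we are back to a question about functions. Isotropic restricted roots require one further argument.

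The reduction to slices is modelled on generalized Harish-Chandra descent \cite{AG}. The use of a $\DD$-module to study coinvariants of vector fields comes from Etingof and Schedler \cite{ES}, and our construction uses induced $\DD$-modules as in \cite{Sa}.

\subsection{Future directions}
We do not determine when $M(\lambda)=M(\mu)$ for atypical weights, nor the socle filtrations of the summands. By Theorem \ref{thm main}, the first question asks for the characters of a commutative algebra.

\subsection{Summary of sections}
Section 2 collects the facts we use about integrals and roots. Section 3 proves the criterion for vanishing of coinvariants, and Section 4 verifies it for supersymmetric pairs. Section 5 deduces commutativity and the multiplicity one statements. Section 6 proves Theorem \ref{thm injective}, and Section 7 treats Riemannian forms.

\section{Recollections}

All modules are rational supermodules, possibly of infinite dimension, and $\Hom$ includes maps of both parities. For a module $M$ over a supergroup $\Gamma$, we write $M^\Gamma$ for the invariants and $M_\Gamma$ for the largest quotient with trivial action.

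\subsection{Integrals}
Let $\Gamma$ be quasireductive, so that $\Gamma_0$ is reductive but not necessarily connected. We use the following standard facts; see \cite{Se,MSS,MT}.

A $\Gamma$-module is injective if and only if it is projective. The injective modules are the summands of direct sums of copies of $\Bbbk[\Gamma]$ and its parity shift. Indecomposable injectives are finite-dimensional, and so are the $\Gamma_0$-isotypic components of $\Bbbk[\Gamma]$.

If $L\sub\Gamma$ is quasireductive, then $\Gamma/L$ is a smooth affine supervariety with underlying variety $\Gamma_0/L_0$. Thus $\Bbbk[\Gamma]$ is injective over $L$, the functor $\Ind_L^\Gamma M=(\Bbbk[\Gamma]\otimes M)^L$ is exact, and the restriction map $\Ind_L^\Gamma M\to\Ind_{L_0}^{\Gamma_0}M$ is surjective.

We call $\Gamma$ \emph{unimodular} if $(\operatorname{Lie}\Gamma)_{\ol1}$ has even dimension and $\Gamma_0$ acts on it with determinant one. This holds whenever there is a $\Gamma_0$-invariant symplectic form on $(\operatorname{Lie}\Gamma)_{\ol1}$, and so it holds for $K$. For unimodular $\Gamma$ there is a nonzero even functional $e_\Gamma$ on $\Bbbk[\Gamma]$ which spans both the left-invariant and the right-invariant functionals. It acts on every module $M$, and induces a natural map $M_\Gamma\to M^\Gamma$.

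\begin{lemma}\label{lemma shapiro}
Let $L\sub\Gamma$ be unimodular quasireductive supergroups.
\begin{enumerate}
\item[(i)] If $Q$ is an injective $\Gamma$-module, then $e_\Gamma:Q_\Gamma\to Q^\Gamma$ is bijective.
\item[(ii)] For $L$-modules $M$ there is a natural isomorphism $(\Ind_L^\Gamma M)_\Gamma\cong M_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q=\Bbbk[\Gamma]$, part (i) restates the existence and uniqueness of $e_\Gamma$. It then passes to direct sums and summands. For (ii), apply (i) to the injective $L$-module $\Bbbk[\Gamma]\otimes M$ to get
\[
(\Ind_L^\Gamma M)_\Gamma\cong(\Bbbk[\Gamma]\otimes M)_{\Gamma\times L}=(\Bbbk[\Gamma]_\Gamma\otimes M)_L .
\]
Finally $\Bbbk[\Gamma]_\Gamma$ is the trivial $L$-module, because $e_\Gamma$ is invariant on both sides.
\end{proof}

\subsection{Roots}
Let $\a\sub\p_{\ol0}$ be a Cartan subspace and $A\sub G_0$ the corresponding torus. Let $\c$ be the centralizer of $\a$ in $\g$, so that $\c_{\ol0}\cap\p=\a$. Choose a $\theta$-stable maximal torus $H\supseteq A$ of $G_0$, with Lie algebra $\h$, and put $T=(H^\theta)^\circ\sub K_0$.

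The form is nondegenerate on $\h$ and on $\a$, and we write $h_\lambda$ for the vector dual to a weight $\lambda$. For each root $\beta\in\h^*$ we have $\dim\g_\beta=1$ and $[\g_\beta,\g_{-\beta}]=\Bbbk h_\beta$. In particular, if $\beta'\neq\pm\beta$ and $(\beta,\beta')\neq0$, then one of $\beta\pm\beta'$ is a root. We identify the restriction $\ol\beta=\beta|_\a$ with $\frac12(\beta-\theta\beta)$. The nonzero restrictions are the \emph{restricted roots}, and $\g_\alpha$ denotes the $\a$-weight space of a restricted root $\alpha$.

By Richardson \cite[\S\S7--8]{Ri}, every closed $K_0\times K_0$-orbit in $G_0$ meets $A$, and $K_0=K_0^\circ(A\cap K_0)$. We write $\delta$ for the parity automorphism of $\g$. Since parity defines a character of the root lattice, $\delta=\Ad(d)$ for some $d\in H$, and $d$ is central in $G_0$.

\section{A Local Criterion for the Vanishing of Coinvariants}

In this section $\Gamma$ is any unimodular quasireductive supergroup acting on a smooth affine supervariety $X$, and $\chi$ is a one-dimensional even $\Gamma$-module. A point $x\in X(\Bbbk)$ has \emph{closed orbit} if $\Gamma_0x$ is closed in $X_0$. Its stabilizer is then quasireductive, by Matsushima's theorem.

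\begin{definition}
Let $x$ have closed orbit and stabilizer $L$. A \emph{linear slice} at $x$ is a finite-dimensional $L$-module $N$, together with an $L$-equivariant map from the formal neighborhood of $0\in N$ to $X$, which sends $0$ to $x$ and identifies $N$ with a complement to $T_x(\Gamma x)$ in $T_xX$.
\end{definition}

\begin{thm}\label{thm criterion}
Suppose that each closed orbit contains a point with a unimodular stabilizer $L$ and a linear slice $N$ such that
\[
(\Bbbk[N/\z]\otimes\chi)_L=0,\qquad\text{where }\z=N^L\cap N_{\ol0}.
\]
Then $(\Bbbk[X]\otimes\chi)_\Gamma=0$. More precisely, the module $\NN$ of \eqref{eq N} below is zero.
\end{thm}

\subsection{The module $\NN$}
Put $B=\Bbbk[X]$ and $R=(B_{\ol0})^{\Gamma_0}$. Then $R$ is a finitely generated commutative algebra, and each $\Gamma_0$-isotypic component of $B$ is a finite $R$-module. The $\Bbbk$-points of $\Spec R$ correspond to the closed orbits.

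Choose a surjection $\varphi:P=\Bbbk[y_1,\dots,y_r]\to R$, and let $\DD_P$ be the ring of differential operators on $P$. Let $D(P,B)$ be the space of maps $P\to B$ of the form
\begin{equation}\label{eq operator}
p\mapsto\sum_\nu b_\nu\,\varphi(\partial^\nu p),\qquad b_\nu\in B,
\end{equation}
with the sum finite. The $b_\nu$ can be recovered as $\varphi(P)$-linear combinations of the values of the map on monomials. So $D(P,B)\cong B\otimes_P\DD_P$ as a right $\DD_P$-module.

The supergroup $\Gamma$ acts on $D(P,B)$ by composition on the left, commuting with $\DD_P$. Indeed, $\Gamma_0$ acts on the coefficients $b_\nu$, and for an odd element $\xi\in\operatorname{Lie}\Gamma$ the chain rule gives
\begin{equation}\label{eq chain}
\xi(\varphi(p))=\sum_i\xi(\varphi(y_i))\,\varphi(\partial_ip).
\end{equation}
We define
\begin{equation}\label{eq N}
\NN=(D(P,B)\otimes\chi)_\Gamma .
\end{equation}
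This is a quotient of $(B\otimes\chi)^{\Gamma_0}\otimes_P\DD_P$, so it is a finitely generated right $\DD_P$-module. Its support over $P$ is therefore a closed subset
\[
Z(\Gamma,B)\sub\Spec R\sub\Spec P .
\]
Evaluation at $1\in P$ gives a surjection $\NN\to(B\otimes\chi)_\Gamma$. Hence Theorem \ref{thm criterion} will follow once we show that $Z(\Gamma,B)$ is empty.

\subsection{Completion}
Fix a closed orbit, with ideal $I\sub B$. Let $\wh R$ be the completion of $R$ at the corresponding maximal ideal $\m$, and put $\wh B=B\otimes_R\wh R$.

\begin{lemma}\label{lemma luna}
The algebra $\wh B$ is the space of $\Gamma_0$-finite vectors in $\varprojlim B/I^n$. In particular $\Gamma$ acts on it.
\end{lemma}

\begin{proof}
We argue as in \cite{Lu}. We must show that the $I$-adic and $\m$-adic topologies agree on each isotypic component. A power of $\m$ lies in $I$, so by Chevalley's lemma on finite modules over complete local rings it suffices to show that $\bigcap_nI^n\wh B=0$. By Krull's theorem, the support of this intersection is a closed $\Gamma_0$-stable subset of $\Spec\wh B_{\ol0}$ which misses the orbit. But a nonempty closed $\Gamma_0$-stable subset has closed image in $\Spec\wh R$. So it meets the special fibre, and contains the unique closed orbit there.
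\end{proof}

We define $Z(\Gamma,\wh B)\sub\Spec\wh R$ in the same way as $Z(\Gamma,B)$, using a surjection onto $\wh R$ from a ring of formal power series. The chain rule and Taylor's formula remain valid for power series, since they may be checked modulo $I^n$.

\begin{lemma}\label{lemma support}
The sets $Z(\Gamma,B)$ and $Z(\Gamma,\wh B)$ do not depend on the choice of $\varphi$. The second is the preimage of the first in $\Spec\wh R$.
\end{lemma}

\begin{proof}
Two choices of $\varphi$ can be combined by taking all the variables together, so it suffices to treat the addition of one variable $y'$. Since $\varphi$ is already surjective, a change of coordinates lets us assume $\varphi(y')=0$. Then $\NN$ is replaced by $\NN\otimes\Bbbk[\partial/\partial y']$, on which $y'$ acts locally nilpotently. The support in $\Spec R$ is unchanged. The same argument applies to $\wh B$.

Let $\wh P$ be the completion of $P$ at $\varphi^{-1}(\m)$. Since $\DD_P\otimes_P\wh P=\DD_{\wh P}$, extension by continuity gives a $\Gamma$-equivariant isomorphism $D(P,B)\otimes_P\wh P\cong D(\wh P,\wh B)$. So the module attached to $\wh B$ is $\NN\otimes_P\wh P$, and the second claim follows from flatness.
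\end{proof}

\subsection{Passing to a slice}
Suppose that a point $x$ of our orbit has unimodular stabilizer $L$ and a linear slice $N$. Define $B_N$, $R_N$, $\wh R_N$ and $\wh B_N$ as above for the action of $L$ on $N$ and the orbit $\{0\}$.

\begin{prop}\label{prop slice}
There is an isomorphism of $\Gamma$-algebras $\wh B\cong\Ind_L^\Gamma\wh B_N$. The induced map $\wh R\to\wh R_N$ is surjective with nilpotent kernel, and it identifies $Z(\Gamma,\wh B)$ with $Z(L,\wh B_N)$.
\end{prop}

\begin{proof}
Let $I_N\sub B_N$ be the ideal of the origin. The slice gives $L$-equivariant algebra maps $B/I^n\to B_N/I_N^n$, and hence $\Gamma$-equivariant algebra maps
\[
B/I^n\to\Ind_L^\Gamma(B_N/I_N^n).
\]
These are isomorphisms, because $I^j/I^{j+1}$ is the space of sections of the $j$th symmetric power of the conormal bundle of $\Gamma x\cong\Gamma/L$, which is $\Ind_L^\Gamma S^j(N^*)$. Now take the limit over $n$ in each $\Gamma_0$-isotypic component. The isotypic components of $\Bbbk[\Gamma]$ are finite-dimensional, so Lemma \ref{lemma luna} gives $\wh B\cong\Ind_L^\Gamma\wh B_N$.

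Thus $\wh B=C^L$, where $C=\Bbbk[\Gamma]\otimes\wh B_N$. Let $J\sub C$ be the nilpotent ideal generated by $\Bbbk[\Gamma]_{\ol1}$. The map $\wh R\to\wh R_N$ is evaluation at $1\in\Gamma$. It is surjective, as we see by taking even $\Gamma_0$-invariants in the surjection $\Ind_L^\Gamma\wh B_N\to\Ind_{L_0}^{\Gamma_0}\wh B_N$. An element $f\in\wh R$ is constant along $\Gamma_0$, so
\begin{equation}\label{eq congruence}
f\equiv1\otimes f(1)\pmod J .
\end{equation}
In particular the kernel is nilpotent.

Choose a surjection $\varphi:\wh P\to\wh R$, and let $\psi:\wh P\to\wh R_N$ be the resulting surjection. By \eqref{eq congruence}, the homomorphisms $\varphi$ and $1\otimes\psi$ from $\wh P$ to $C$ agree modulo $J$. Taylor's formula, which terminates because $J$ is nilpotent, shows that they define the same space $D(\wh P,C)$ of maps of the form \eqref{eq operator} with coefficients in $C$.

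Computed with $1\otimes\psi$, this space is $\Bbbk[\Gamma]\otimes D(\wh P,\wh B_N)$. Its $L$-invariants are the maps with values in $\wh B$. Computed with $\varphi$, these are the maps whose coefficients lie in $\wh B$. Therefore
\[
D(\wh P,\wh B)\cong\Ind_L^\Gamma D(\wh P,\wh B_N),
\]
compatibly with $\Gamma$ and $\DD_{\wh P}$. We tensor with $\chi$ and apply Lemma \ref{lemma shapiro}(ii). By naturality we obtain an isomorphism between the two $\DD_{\wh P}$-modules of coinvariants, so their supports agree.
\end{proof}

\subsection{The linear case}

\begin{prop}\label{prop linear}
Let $\z=N^L\cap N_{\ol0}$. If $Z(L,B_N)$ is nonempty and lies in the image of $\z$, then $(\Bbbk[N/\z]\otimes\chi)_L\neq0$.
\end{prop}

\begin{proof}
Choose a graded $L_0$-stable decomposition $N=\z\oplus N'$. Take $P=\Bbbk[\z]\otimes\Bbbk[y_1,\dots,y_r]$, where the $y_i$ map to homogeneous generators of positive degree for the even $L_0$-invariants in $\Bbbk[N']$. Write $\DD_\z$ for the ring of differential operators on $\z$.

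By hypothesis, the module $\NN$ attached to $(L,N)$ is nonzero and supported on $y_1=\dots=y_r=0$. Kashiwara's theorem \cite[Thm.~1.6.1]{HTT} then says that
\[
\NN_1=\NN\Big/\sum_i\NN\,\partial_{y_i}
\]
is a nonzero, finitely generated right $\DD_\z$-module. Restricting operators from $P$ to $\Bbbk[\z]$, we have
\[
\NN_1=(D(\Bbbk[\z],B_N)\otimes\chi)_L .
\]

As a right $\DD_\z$-module, $D(\Bbbk[\z],B_N)=\Bbbk[N/\z]\otimes\DD_\z$. Let $S(\z)\sub\DD_\z$ be the ring of operators with constant coefficients. The subspace $E=\Bbbk[N/\z]\otimes S(\z)$ consists of the operators which commute with translations by $\z$. It is $L$-stable, because $L$ fixes $\z$. We have $D(\Bbbk[\z],B_N)=E\otimes_{S(\z)}\DD_\z$, and hence
\[
\NN_1=F\otimes_{S(\z)}\DD_\z,\qquad F=(E\otimes\chi)_L .
\]
Since $\DD_\z$ is free over $S(\z)$, the $S(\z)$-module $F$ is nonzero and finitely generated. It is graded, because dilations of $N$ commute with $L$. By the graded Nakayama lemma, $F/F\z\neq0$. Finally, evaluation at $1$ is an isomorphism of $L$-modules $E/E\z\cong\Bbbk[N/\z]$, so $F/F\z=(\Bbbk[N/\z]\otimes\chi)_L$.
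\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
Suppose that $Z=Z(\Gamma,B)$ is nonempty. Define the \emph{type} of a supergroup $L$ to be $(\dim L_0,|L_0/L_0^\circ|,\dim\l_{\ol1})$, ordered lexicographically. A proper closed subgroup has strictly smaller type.

Consider the points of $X$, over all algebraically closed extensions of $\Bbbk$, which have closed orbit and lie over $Z$. Choose one, $x$, whose stabilizer $L$ has least type. These conditions, with the type prescribed, define a constructible subset of $X_0$. So we may take $x\in X(\Bbbk)$. Moving $x$ within its orbit, we may assume that it has a slice $N$ as in the statement.

By Lemma \ref{lemma support} and Proposition \ref{prop slice}, the set $Z_N=Z(L,B_N)$ contains the origin. It is stable under dilations, since these commute with $L$.

Let $v\in N_{\ol0}$ have closed $L_0$-orbit and lie over $Z_N$. Let $\Omega$ be an algebraic closure of $\Bbbk((s))$. The arc $sv$ gives a continuous homomorphism $\wh B_N\to\Bbbk[[s]]$, and so an $\Omega$-point of
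\[
\Gamma\times^L\Spec\wh B_N=\Spec\wh B .
\]
Let $x'\in X(\Omega)$ be its image. Since $sv$ lies over $Z_N$, Proposition \ref{prop slice} shows that $x'$ lies over $Z$.

Completion changes neither the fibre of the quotient map through such a point nor its stabilizer. For the fibre and the even stabilizer, this is because completion is a base change on the ring of invariants. For an odd vector field, vanishing at the point can be tested on the dense subalgebra $B\sub\wh B$, and likewise for $N$. Hence $x'$ has closed orbit, and its stabilizer is the base change of the stabilizer $L_v$ of $v$. By minimality $L_v=L$, so $v\in\z$.

Thus $Z_N$ lies in the image of $\z$, and Proposition \ref{prop linear} contradicts the hypothesis.
\end{proof}

\section{Symmetry of Bi-invariant Functionals}

We apply Theorem \ref{thm criterion} to $X=G$ and
\[
\Gamma=(K\times K)\rtimes\langle\tau\rangle .
\]
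Here $(k_1,k_2)$ acts by $g\mapsto k_1gk_2^{-1}$, and $\tau$ exchanges the two factors. Let $\chi$ be the sign character with kernel $K\times K$. The form makes $\k_{\ol1}\oplus\k_{\ol1}$ a symplectic $\Gamma_0$-module, so $\Gamma$ is unimodular. Every closed orbit meets $A$, and $\tau$ fixes $A$ pointwise.

\subsection{Slices}
Fix $a\in A$, and let $\g^{(a)}$ be the fixed subalgebra of $\Ad(a^2)$. It is $\theta$-stable, so $\g^{(a)}=\k^{(a)}\oplus\p^{(a)}$, and the form is nondegenerate on both summands. Put $K_a=K\cap a^{-1}Ka$, and note that $T\sub K_a$.

\begin{lemma}\label{lemma slice}
The stabilizer of $a$ in $\Gamma$ is $L\cong K_a\rtimes\langle\tau\rangle$. It is unimodular, with Lie superalgebra $\k^{(a)}$. The map $Y\mapsto a\exp(Y)$ on the formal neighborhood of $0$ in $N=\p^{(a)}$ is transversal to the orbit, and it is $L$-equivariant when $K_a$ acts on $N$ by $\Ad$ and $\tau$ acts by $\Ad(a)$. It is thus a linear slice whenever the orbit is closed.
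\end{lemma}

\begin{proof}
The stabilizer of $a$ in $K\times K$ consists of the pairs $(aka^{-1},k)$ with $k\in K_a$. From $\theta\Ad(a)=\Ad(a^{-1})\theta$ we obtain
\[
\k\cap\Ad(a^{-1})\k=\k^{(a)},\qquad\p\cap\Ad(a^{-1})\p=\p^{(a)}.
\]
So $\operatorname{Lie}L=\k^{(a)}$, on which $\tau$ acts by $\Ad(a)$. The form on $\k^{(a)}_{\ol1}$ is symplectic and $L_0$-invariant, which gives unimodularity.

After left translation, the tangent space to the orbit is $\k+\Ad(a^{-1})\k$. Its orthogonal is $\p^{(a)}$, which is nondegenerate and hence complementary to it. Equivariance under $K_a$ is clear, and
\[
\tau(a\exp Y)=\exp(Y)\,a=a\exp(\Ad(a^{-1})Y)=a\exp(\Ad(a)Y).\qedhere
\]
\end{proof}

\subsection{Isotropic restricted roots}

\begin{lemma}\label{lemma isotropic}
Let $\Sigma=-\Sigma$ be a set of restricted roots with $(\alpha,\alpha')=0$ for all $\alpha,\alpha'\in\Sigma$, including $\alpha=\alpha'$. Suppose that $\alpha(a)=\pm1$ for $\alpha\in\Sigma$. Then there is $t\in T$ such that $\Ad(t)$ agrees with $\Ad(a)$ on $\c_{\ol1}$ and on $\g_\alpha$ for all $\alpha\in\Sigma$.
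\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq even}
\text{if $\beta$ is an even root and $(\ol\beta,\ol\beta)=0$, then $\ol\beta=0$.}
\end{equation}
Indeed, if $\beta$ and $\theta\beta$ belong to the same simple ideal of $\g_{\ol0}$, then the form on their rational span is a nonzero multiple of a positive definite form. Otherwise they are orthogonal, and $(\ol\beta,\ol\beta)=\frac12(\beta,\beta)\neq0$.

Let $S$ be the set of roots $\beta$ with $\ol\beta\in\Sigma$. By \eqref{eq even} each $\beta\in S$ is odd. It is also isotropic, since otherwise $2\beta$ would be an even root. If $\beta'$ is a root of $\c_{\ol1}$, then $\beta\pm\beta'$ is not a root by \eqref{eq even}, and so $(\beta,\beta')=0$.

We claim that any $\beta,\beta'\in S$ are orthogonal. Suppose not. Replacing $\beta'$ by $-\beta'$ if necessary, we may assume that $\beta-\beta'$ is an even root. By \eqref{eq even}, $\beta$ and $\beta'$ have the same restriction $\alpha$. For $u,v,w$ in the odd space $\g_\alpha$, set
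\[
\Phi(u,v,w)=[[u,\theta v],w].
\]
By \eqref{eq even} we have $[u,w]=0$, so the Jacobi identity makes $\Phi$ skew-symmetric in $u$ and $w$. Next, the element
\[
[u,\theta v]-[v,\theta u]=(1-\theta)[u,\theta v]
\]
lies in $\c_{\ol0}\cap\p=\a$. Its pairing with $h\in\a$ is $2\alpha(h)(u,\theta v)$, so it is a multiple of $h_\alpha$. It therefore commutes with $w$, and $\Phi$ is symmetric in $u$ and $v$. A trilinear map with these two symmetries is zero. Taking $u\in\g_\beta$, $\theta v\in\g_{-\beta}$ and $w\in\g_{\beta'}$ gives $(\beta,\beta')=0$, a contradiction.

For $\beta\in S$ we have $\theta\beta\neq\beta$. We also have $\theta\beta\neq-\beta$, because every odd $u$ satisfies $(u,\theta u)=(\theta u,u)=-(u,\theta u)$. So $S$ is a union of four-element sets $\{\pm\beta,\pm\theta\beta\}$.

In an exceptional $\g$, orthogonal isotropic roots are proportional. So $S$ is empty and we take $t=1$. In $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$, each $\beta\in S$ has the form $\pm\epsilon_i\pm\delta_j$. An odd root orthogonal to $\beta$, other than $\pm\beta$, involves neither $\epsilon_i$ nor $\delta_j$. Hence the elements of $S$, taken up to sign, are linearly independent modulo the span of the roots of $\c_{\ol1}$.

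We may therefore choose $s\in H$ acting trivially on $\c_{\ol1}$, with $\beta(s)=\beta(a)$ and $(\theta\beta)(s)=1$ for one $\beta$ from each four-element set. Put $t=s\theta(s)\in T$. Then $t$ acts trivially on $\c_{\ol1}$, and each of $\pm\beta,\pm\theta\beta$ takes the value $\beta(a)=\pm1$ on both $t$ and $a$.
\end{proof}

\subsection{Invariants on the dual slice}
Keep $L$ and $N=\p^{(a)}$ as in Lemma \ref{lemma slice}, and put $\z=N^L\cap N_{\ol0}$. Let $\z^\perp$ be the orthogonal of $\z$ in $N$. The form may be degenerate on $\z$.

\begin{prop}\label{prop local}
Every $K_a$-invariant polynomial on $\z^\perp$ is fixed by $\Ad(a)$.
\end{prop}

\begin{proof}
Since $[\k^{(a)},\z]=0$, the space $[\z,N]\sub\k^{(a)}$ is orthogonal to $\k^{(a)}$, and so it vanishes. Thus $\z$ is central in $\g^{(a)}$. It follows that $\z\sub\a$, and that every restricted root $\alpha$ with $\alpha(a^2)=1$ vanishes on $\z$.

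Choose $h\in\a\cap\z^\perp$ so that each restricted root which vanishes at $h$ vanishes on all of $\a\cap\z^\perp$. Let $N^h$ be the centralizer of $h$ in $N$. The operator $\operatorname{ad}h$ is semisimple and exchanges $\k^{(a)}$ with $N$, so $N=N^h\oplus[\k^{(a)},h]$. The second summand lies in $\z^\perp$, and hence
\[
\z^\perp=(N^h\cap\z^\perp)\oplus[\k^{(a)},h].
\]
So the action map $K_a\times(N^h\cap\z^\perp)\to\z^\perp$ is a submersion at $(1,h)$. Consequently an invariant polynomial on $\z^\perp$ is determined by its restriction to $N^h\cap\z^\perp$.

Let $\Sigma$ be the set of restricted roots with $\alpha(a^2)=1$ and $\alpha(h)=0$. Then
\[
N^h\sub\a\oplus\c_{\ol1}\oplus\bigoplus_{\alpha\in\Sigma}\g_\alpha .
\]
For $\alpha\in\Sigma$ the vector $h_\alpha\in\a$ is orthogonal to $\a\cap\z^\perp$, so it lies in $\z$. Hence $(\alpha,\alpha')=\alpha'(h_\alpha)=0$ for all $\alpha,\alpha'\in\Sigma$. By Lemma \ref{lemma isotropic}, $\Ad(a)$ agrees on $N^h$ with an element of $T\sub K_a$.

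Now let $f$ be a $K_a$-invariant polynomial on $\z^\perp$. Since $\tau$ normalizes $K_a$, the polynomial $f-f\circ\Ad(a)$ is again invariant. It restricts to zero on $N^h\cap\z^\perp$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(i)]
The form identifies $\z^\perp$ with $(N/\z)^*$ as an $L$-module. Thus in each degree $(\Bbbk[N/\z]\otimes\chi)_L$ is dual to $(\Bbbk[\z^\perp]\otimes\chi)^L$, which vanishes by Proposition \ref{prop local}. Theorem \ref{thm criterion} now gives $(\Bbbk[G]\otimes\chi)_\Gamma=0$. If $u$ is a $K\times K$-invariant functional on $\Bbbk[G]$, then $u-\tau(u)$ factors through this space, so it is zero.
\end{proof}

\section{The Decomposition of $\Bbbk[G/K]$}

\subsection{Commutativity}
The dual space $\Bbbk[G]^*$ is a superalgebra under convolution. It contains $G(\Bbbk)$ and $\UU\g$, and $\tau$ acts on it as an anti-automorphism. Let $\Delta$ be the coproduct of $\Bbbk[G]$. The right regular action
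\[
\rho(b)=(1\otimes b)\circ\Delta
\]
identifies $\Bbbk[G]^*$ with the algebra of operators on $\Bbbk[G]$ which commute with left translations.

We view $e=e_K$ as an element of $\Bbbk[G]^*$. By Lemma \ref{lemma shapiro}(i), $\rho(e)$ maps $\Bbbk[G]$ onto $\Bbbk[G/K]$. It is usually not a projection, since $e^2=0$ whenever $K$ has volume zero. Write $\HH=\End_G(\Bbbk[G/K])$.

\begin{proof}[Proof of Theorem \ref{thm main}(ii)]
Let $E\in\HH$ be homogeneous. Since $\Bbbk[G]$ is injective, $E$ is the restriction of $\rho(b)$ for some homogeneous $b$. Then $\rho(be)=E\circ\rho(e)$, so $be$ determines $E$.

The functional $be$ is right $K$-invariant because $e$ is. It is left $K$-invariant because $\rho(be)$ takes values in $\Bbbk[G/K]$. By part (i) it is fixed by $\tau$, and so is $e$. Therefore
\begin{equation}\label{eq trick}
be=e\,\tau(b).
\end{equation}
Let $b'$ correspond in the same way to $E'\in\HH$, and put $\varepsilon=(-1)^{\ol b\,\ol{b'}}$. Applying \eqref{eq trick} to $bb'$, then to $b'$, and then to $b$, we get
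\[
bb'e=\varepsilon\,e\,\tau(b')\tau(b)=\varepsilon\,b'e\,\tau(b)=\varepsilon\,b'be .
\]
Thus $EE'=\varepsilon E'E$, and $\HH$ is supercommutative.

Recall the element $d$ with $\Ad(d)=\delta$. It normalizes $K$, so $\rho(d)$ restricts to an even invertible element of $\HH$. Conjugation by $d$ is the parity automorphism of $\Bbbk[G]^*$. So an odd element of $\HH$ both commutes and anticommutes with $\rho(d)$, and must be zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor decomposition}]
The commutative algebra $\HH$ preserves the $G_0$-isotypic components of $\Bbbk[G/K]$, and these are finite-dimensional. Hence $\Bbbk[G/K]$ is the direct sum of the generalized eigenspaces $M_i$ of $\HH$. Each $M_i$ is stable under both $G$ and $\HH$.

A homomorphism $M_i\to M_j$ extends by zero to an element of $\HH$. So it vanishes if $i\neq j$, and it is a scalar plus a locally nilpotent operator if $i=j$. Thus $\End_G(M_i)$ is local and $M_i$ is indecomposable. Finally, an idempotent of $\HH$ acts on each $M_i$ by $0$ or $1$. So every direct summand of $\Bbbk[G/K]$ is a sum of some of the $M_i$, which gives uniqueness.
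\end{proof}

\subsection{Simple modules}
With an Iwasawa decomposition, the bound below follows from highest weight theory \cite{AS,ShSph}. For general pairs we follow Gelfand and Kazhdan \cite{GK}, using a Chevalley automorphism adapted to $\theta$ as one does for reductive Lie algebras.

\begin{prop}\label{prop simple}
For every pair and every simple $G$-module $V$, we have $\dim V^\k=\dim(V^*)^\k\leq1$. In particular the socle of $\Bbbk[G/K]$ is multiplicity-free.
\end{prop}

\begin{proof}
We may assume that $K$ is connected. Let $\omega$ be a Chevalley automorphism of $\g$, so that $\omega=-1$ on $\h$. Automorphisms fixing $\h$ pointwise correspond to characters of the root lattice $Q$. Hence $\omega\theta\omega^{-1}=s\theta$ for some $s:Q\to\Bbbk^\times$. If $\theta\beta=\beta$, then $\theta$ acts by the same sign on $\g_\beta$ and $\g_{-\beta}$, so $s(\beta)=1$. Since $(s\theta)^2=1$, we also have $s(\beta+\theta\beta)=1$ for all roots $\beta$.

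These two kinds of elements generate $Q^\theta$. To see this, choose positive roots compatibly with a positive system of restricted roots. The lattice $Q_\c$ generated by the $\theta$-fixed roots is then spanned by simple roots, and the other simple roots form a basis of $Q/Q_\c$. The involution $-\theta$ preserves the monoid generated by this basis, so it permutes the basis. Hence the $\theta$-fixed vectors of $Q/Q_\c$ are generated by the elements $\beta+\theta\beta$.

So $s$ is trivial on $Q^\theta$, and $s(\beta)=r(\beta-\theta\beta)$ for some character $r$ of $Q$. Then $s\theta=r\theta r^{-1}$, and $r^{-1}\omega$ commutes with $\theta$. Twisting by $r^{-1}\omega$ takes $V$ to $V^*$ up to parity, which gives $\dim V^\k=\dim(V^*)^\k$.

Next, every $K\times K$-invariant $f\in\Bbbk[G]$ is $\tau$-invariant. Indeed, take $a\in A$ with $\g^{(a)}=\c$. Then $\tau$ fixes the transversal of Lemma \ref{lemma slice} pointwise. So $f-f\circ\tau$ vanishes to infinite order at $a$, and is zero.

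Finally, let $v\in V^K$ and $\ell\in(V^*)^K$ be nonzero and homogeneous. Since $\End_G(V)=\Bbbk$, matrix coefficients embed $V^*\otimes V$ in $\Bbbk[G]$. The function $\ell\otimes v$ generates $V^*\otimes v$ under left translations and $\ell\otimes V$ under right translations. As it is $\tau$-invariant, $\tau$ exchanges these two subspaces. Hence $\ell$ determines the line $\Bbbk v$, and $\dim V^K=1$.
\end{proof}

\section{Ghost Distributions and Injective Summands}

\subsection{Operators factoring through injectives}
Let $\PP\sub\HH$ consist of the restrictions to $\Bbbk[G/K]$ of the operators $\rho(eb)$, for $b\in\Bbbk[G]^*$.

\begin{lemma}\label{lemma higman}
Let $M$ be a summand of $\Bbbk[G/K]$.
\begin{enumerate}
\item[(i)] If some element of $\PP$ has a nonzero eigenvalue on $M$, then $M$ is injective.
\item[(ii)] If $M$ is injective, then $\PP$ contains every endomorphism of $M$, extended by zero.
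\item[(iii)] Let $g\in G(\Bbbk)$. On any finite-dimensional subspace of $\Bbbk[G/K]$, an element of $\PP$ agrees with $\rho(egu)$ for some $u\in\UU\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are a form of Higman's criterion. In (i), the element is invertible on $M$ and factors through $\Bbbk[G]$, so $M$ is a direct summand of $\Bbbk[G]$. In (ii), $M$ is projective. So a map $\Bbbk[G/K]\to M\to\Bbbk[G/K]$ lifts along $\rho(e)$ to a map into $\Bbbk[G]$, and the lift is the restriction of some $\rho(b)$.

For (iii), the restriction of $\rho(b)$ to a finite-dimensional subspace depends only on the values of $b$ on a finite-dimensional subspace of $\Bbbk[G]$. Since $G$ is connected, a function is determined by its Taylor series at $g$. So these values are matched by an element of $g\,\UU\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm injective}(i)]
Recall that $\ZZ_{G/K}=(\UU\g/\UU\g\k)^K$, acting through $\rho$. For $f\in\Bbbk[G/K]$ the map
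\begin{equation}\label{eq orbit map}
\UU\g/\UU\g\k\to\Bbbk[G],\qquad u\mapsto\rho(u)f,
\end{equation}
is $K$-equivariant. Hence $\rho(eu)$ acts on $\Bbbk[G/K]$ as the element $e\cdot u$ of $\ZZ_{G/K}$.

An injective summand $M$ is finite-dimensional. So Lemma \ref{lemma higman}(ii) and (iii), with $g=1$, show that $\ZZ_{G/K}$ surjects onto $\End_G(M)$. Let $f\neq0$ lie in a different summand $M'$. Applying the same lemma to the projection onto $M$ and the subspace $M\oplus\Bbbk f$, we find $z\in\ZZ_{G/K}$ which is the identity on $M$ and kills $f$. Thus $\ZZ_{G/K}$ has different eigenvalues on $M$ and $M'$.
\end{proof}

\subsection{Interlaced pairs}
We recall what we need from \cite{ShI,ShII}. Let $K'$ be the subgroup of $G$ with $K'_0=K_0$ and Lie superalgebra $\k'=\k_{\ol0}\oplus\p_{\ol1}$. It is unimodular. The space $\UU\g/\UU\g\k$ of distributions at $eK$ is a $K'$-module induced from $K_0$, so it is projective, and by definition $\AA_{G/K}$ is its space of $K'$-invariants.

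If $(\g,\k)$ is interlaced, then it has an Iwasawa decomposition, and there is $t\in A$ such that $\Ad(t)$ exchanges $\k$ and $\k'$. Since $K_0=K_0^\circ(A\cap K_0)$, we have $t^{-1}Kt=K'$. As in \cite[\S6]{ShII}, a ghost distribution $\gamma$ defines an operator
\[
\tilde\gamma=\rho(t)\rho(\gamma)\in\HH .
\]
For $\lambda\in\Lambda^+$, the function $f_\lambda$ spans the space of eigenfunctions of weight $\lambda$ for an Iwasawa Borel subalgebra, and $f_\lambda(eK)=1$. So $f_\lambda$ is an eigenvector of $\HH$, and this is why it lies in a single summand $M(\lambda)$.

\begin{proof}[Proof of Theorem \ref{thm injective}(ii)]
Normalize $e_{K'}=t^{-1}et$. The map \eqref{eq orbit map} is also $K'$-equivariant. So for $u\in\UU\g$, the operator $\rho(etu)$ acts on $\Bbbk[G/K]$ as $\tilde\gamma$, where $\gamma=e_{K'}\cdot u$. By Lemma \ref{lemma shapiro}(i), every ghost distribution has this form. Hence all the $\tilde\gamma$ lie in $\PP$. By Lemma \ref{lemma higman}(iii), each element of $\PP$ agrees with some $\tilde\gamma$ on any given finite-dimensional subspace.

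The eigenvalue of $\tilde\gamma$ on $f_\lambda$ is $(\rho(\gamma)f_\lambda)(t)$. Since $f_\lambda$ is an eigenvector for left translation by $t\in A$, this is a nonzero multiple of $\gamma(f_\lambda)$. So $\lambda$ is typical exactly when some element of $\PP$ has a nonzero eigenvalue on $M(\lambda)$. Both claims now follow from Lemma \ref{lemma higman}(i) and (ii).
\end{proof}

\section{Riemannian Forms}

The vanishing of $\NN$ is an identity between differential operators, so it also applies to smooth functions. Let $\Bbbk=\mathbb{C}$. Let $G_\R$ be a $\theta$-stable real form of $G_0$ such that $K_\R=K_0\cap G_\R$ is a compact real form of $K_0$. Write $C_c^\infty(G)$ for the compactly supported smooth functions on the $cs$ Lie supergroup given by the pair $(G_\R,\g)$; see \cite{AlCW}.

\begin{cor}\label{cor real}
Every continuous functional on $C_c^\infty(G)$ which is invariant on both sides under $(K_\R,\k)$ is fixed by $\tau$.
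\end{cor}

\begin{proof}
Keep $\Gamma$ and $\chi$ from Section 4, and let $\Gamma_\R=(K_\R\times K_\R)\rtimes\langle\tau\rangle$. By averaging over this compact group, it suffices to show that an invariant functional kills every $f\in C_c^\infty(G)$ which transforms by $\chi$ under $\Gamma_\R$.

Choose $\varphi$ so that the $\varphi(y_i)$ take real values on $G_\R$. The resulting map $G_\R\to\R^r$ is proper. So for $F\in C_c^\infty(\R^r)$, Taylor expansion defines $\varphi(F)\in C_c^\infty(G)$.

We use the theorems of Schwarz \cite{Sc} and Po\'enaru \cite{Po}: for a compact group, smooth invariants are smooth functions of the generating polynomial invariants, and smooth covariants are generated over them by polynomial covariants. Apply these successively to the quotients of the filtration of $C_c^\infty(G)$ by powers of the odd ideal. We find that $f$ is a finite sum of terms $b\,\varphi(F)$, where $b\in\mathbb{C}[G]$ transforms by $\chi$ under $\Gamma_0$.

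We showed in Section 4 that $\NN=0$. Since $\Gamma_0$ is reductive, the operator $p\mapsto b\,\varphi(p)$ can therefore be written as $\sum_j\xi_j\circ D_j$, with $\xi_j\in\k_{\ol1}\oplus\k_{\ol1}$ and $D_j\in D(P,\mathbb{C}[G])$. This is an identity between the coefficients in \eqref{eq operator}, and \eqref{eq chain} holds for smooth functions as well. Hence $b\,\varphi(F)=\sum_j\xi_j(D_jF)$, which is killed by every invariant functional.
\end{proof}

This is the symmetry required in Alldridge's Gelfand--Kazhdan criterion for supergroups \cite[Thm.~B]{AlCW}, for which that paper asks for nontrivial examples.

\end{document}
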